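\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[A Short Proof of Two Kneser--Poulsen-type Inequalities]{A Short Proof of Two Kneser--Poulsen-type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Csik\'os and M.~Horv\'ath \cite{CH} proved that contracting the centers of finitely many disks in the hyperbolic plane, the Euclidean plane or a hemisphere cannot increase the perimeter of their convex hull. We give a short proof which needs no theory of central sets. A single auxiliary disk, touching three boundary arcs of the convex hull, splits the system into three smaller ones, and the inequality follows by induction from the subadditivity of a measure. The same splitting lemma yields their second theorem, on the area of an intersection of disks.
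\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be one of the spaces $\mathbb H^n$, $\mathbb E^n$, $\mathbb S^n$, with distance function $d$ and closed balls $B(p,r)$. A configuration $(p_1',\dots,p_k')\in M^k$ is a \emph{contraction} of $(p_1,\dots,p_k)\in M^k$ if $d(p_i',p_j')\leq d(p_i,p_j)$ for all $i$ and $j$.

A conjecture going back to E.~T.~Poulsen \cite{Poulsen} and M.~Kneser \cite{Kneser} predicts that when the centers of some balls are contracted, the union of the balls does not gain volume and their intersection does not lose volume. K.~Bezdek and R.~Connelly \cite{BC} settled both questions in $\mathbb E^2$. We refer to \cite{BLN} for a survey, and to \cite{WP}, \cite{ABPR} for recent progress in higher dimensions. Letting the common radius of the balls tend to infinity leads to a theorem of V.~N.~Sudakov \cite{Sudakov}, R.~Alexander \cite{Alexander}, and V.~Capoyleas and J.~Pach \cite{CP}: contracting a finite subset of $\mathbb E^n$ does not increase the mean width of its convex hull. For $n=2$, this is a statement about perimeter.

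I.~Gorbovickis \cite{Gorbovickis} found an approach that works in all three planes, and proved the union inequality for disks whose union has simply connected interior. He adds auxiliary disks to the system, and cuts the enlarged system into parts whose overlap is a single disk. The new disks can be carried along with the contraction by the following classical result.

\begin{thm}[M.~Kirszbraun \cite{Kirszbraun}, F.~A.~Valentine \cite{Val1}, \cite{Val2}]\label{thm:KV}
Let $(p_1',\dots,p_k')$ be a contraction of $(p_1,\dots,p_k)$ in $M\in\{\mathbb H^n,\mathbb E^n,\mathbb S^n\}$. For each $c\in M$, there is a point $c'\in M$ with $d(c',p_i')\leq d(c,p_i)$ for all $i$.
\end{thm}

Building on this approach, B.~Csik\'os and M.~Horv\'ath \cite{CH} obtained Theorems \ref{thm:per} and \ref{thm:area} below. Theirs are the only proofs known to us that cover the full statements. For the first theorem, they show that the centers of the maximal disks in the convex hull form a finite geodesic tree, the \emph{central set}. They put a disk at each vertex and remove the leaves one by one. This requires identifying the convex hull and the central set left after each removal, partly by means of general lemmata of \cite{Gorbovickis}. For the second theorem, they develop a parallel theory of \emph{co-central sets}.

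The aim of this note is to prove both theorems without these structures. We keep from \cite{Gorbovickis} and \cite{CH} the idea of cutting the system along an auxiliary disk transported by Theorem \ref{thm:KV}. The new point is to cut into \emph{three} parts. Each part, even together with the auxiliary disk, is then smaller than the original system, so one can use induction over arbitrary systems of disks, with no structure to be described or maintained. The center of a suitable disk is just a point equidistant from three arcs.

Section \ref{sec:per} treats the perimeter. Besides Theorem \ref{thm:KV} and elementary plane topology, it uses only Crofton's formula, which also lets one reflection replace the side and angle comparisons made in \cite{CH} for two disks. In Section \ref{sec:area}, the same splitting lemma is applied to intersections.

\section{The perimeter of a convex hull of disks}\label{sec:per}

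Throughout, we write $D_i=B(p_i,r_i)$ and $D_i'=B(p_i',r_i)$, where $r_i\geq 0$.

\begin{thm}[B.~Csik\'os, M.~Horv\'ath]\label{thm:per}
Let $(p_1',\dots,p_k')$ be a contraction of $(p_1,\dots,p_k)$ in $M\in\{\mathbb H^2,\mathbb E^2,\mathbb S^2\}$. If $M=\mathbb S^2$, assume that $D_1,\dots,D_k$ lie in a hemisphere. Then the convex hulls
\[
U=\conv(D_1\cup\dots\cup D_k)\quad\text{and}\quad U'=\conv(D_1'\cup\dots\cup D_k')
\]
satisfy $\per(U)\geq\per(U')$.
\end{thm}

On the sphere, lines are great circles and halfplanes are hemispheres. The perimeter of a segment is twice its length, and the convex hull of two antipodal points is understood to be a half great circle joining them. We use \emph{Crofton's formula} in the following form \cite[Chapters 3, 17, 18]{Santalo}: the lines of $M$ carry an isometry invariant measure such that the lines meeting a compact convex set $K$ have measure $\per(K)$.

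We begin with two reductions. A spherical disk $B(p,r)$ lies in the closed hemisphere centered at $c$ if and only if $d(c,p)+r\leq\pi/2$, and in the open one if and only if this inequality is strict. By Theorem \ref{thm:KV}, contraction of the centers therefore preserves the property of lying in a closed, or in an open, hemisphere. If the disks $D_i$ lie in no open hemisphere, then every line meets $U$, and the theorem is immediate from Crofton's formula. Otherwise, and also when $M\neq\mathbb S^2$, we may replace each $r_i$ by $r_i+\varepsilon$ and let $\varepsilon\to0$. So, for the rest of this section, \emph{all radii are positive, and each spherical system of disks lies in an open hemisphere}.

Assigning to a closed halfplane its boundary line is a double covering. Let $\mu$ be the lift of Crofton's measure to the space of closed halfplanes. For two disks $D$ and $E$, let $\cH(D,E)$ be the set of closed halfplanes that meet $D$ and miss $E$. For a finite system consisting of the disks $E$ and $D_i$, $i\in I$, we have
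\begin{equation}\label{eq:crofton}
\per\Big(\conv\Big(E\cup\bigcup_{i\in I}D_i\Big)\Big)-\per(E)=\mu\Big(\bigcup_{i\in I}\cH(D_i,E)\Big).
\end{equation}
Indeed, the left side is the measure of the lines that meet the convex hull and miss $E$. A line missing $E$ bounds exactly one closed halfplane $H$ missing $E$, and it meets the convex hull if and only if $H$ does. As $M\setminus H$ is convex, this happens if and only if $H$ meets some $D_i$, $i\in I$.

The case of two disks follows by the familiar device of two-point symmetrization; compare \cite{GHS}.

\begin{lem}\label{lem:two}
Theorem \ref{thm:per} holds for two disks.
\end{lem}

\begin{proof}
Applying an isometry, assume that $p_1'=p_1$. We may also assume that $d(p_1,p_2')<d(p_1,p_2)$, as otherwise the two systems are congruent. Put $\cH=\cH(D_2,D_1)$ and $\cH'=\cH(D_2',D_1)$. Let $\sigma$ be the reflection in the perpendicular bisector $m$ of $p_2$ and $p_2'$. Since $\sigma$ preserves $\mu$, it suffices by \eqref{eq:crofton} to show that $\sigma$ maps $\cH'\setminus\cH$ into $\cH\setminus\cH'$.

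The points $p_1$ and $p_2'$ lie strictly on the same side of $m$. Hence $D_2'\setminus D_2$ lies on this side, and $\sigma(D_1)\setminus D_1$ lies on the other. Let $H\in\cH'\setminus\cH$. Then $H$ misses $D_1$ and $D_2$, so it misses $U$. The convex set $H\cap\sigma(U)$ is disjoint from $m$, because $m\cap\sigma(U)=m\cap U$. It contains a point of $D_2'\setminus D_2$, so it contains no point of $\sigma(D_1)\setminus D_1$. Thus $H$ misses $\sigma(D_1)$. It follows that $\sigma(H)$ misses $D_1$, meets $\sigma(D_2')=D_2$, and misses $\sigma(D_2)=D_2'$, as required.
\end{proof}

\begin{defin}
A boundary point $x$ of a closed set $V\subset M$ is \emph{regular} if, of any two disks that lie in $V$ and contain $x$, one contains the other.
\end{defin}

All boundary points of a convex set are regular, since the disks in question touch a supporting line at the same point and from the same side.

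\begin{lem}[Splitting lemma]\label{lem:split}
Let $V\subset M$ be homeomorphic to a closed disk, and contained in an open hemisphere if $M=\mathbb S^2$. Let $B_1,\dots,B_k\subseteq V$ be disks, $k\geq3$, and suppose that $x_j\in B_j$, $j=1,2,3$, are three distinct regular boundary points of $V$. Then there are a disk $E\subseteq V$ and a partition of $\{1,\dots,k\}$ into three non-empty classes $I_1,I_2,I_3$ with the following property. If $i$ and $l$ are in different classes, then no connected subset of $V\setminus E$ meets both $B_i$ and $B_l$; in particular, $B_i\cap B_l\subseteq E$.
\end{lem}

\begin{proof}
The points $x_1,x_2,x_3$ divide $\partial V$ into three closed arcs $A_1,A_2,A_3$, where $x_j\notin A_j$. Some point of $V$ is equidistant from these arcs. This is a standard fact of Knaster--Kuratowski--Mazurkiewicz type \cite{KKM}, and can be seen as follows. Take unit vectors $u_1,u_2,u_3\in\mathbb R^2$ with sum $0$, and define $g\colon V\to\mathbb R^2$ by
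\[
g(x)=d(x,A_1)u_1+d(x,A_2)u_2+d(x,A_3)u_3 .
\]
The vector $g(x_j)$ is a positive multiple of $u_j$. Along the arc between $x_i$ and $x_j$, the map $g$ is non-zero and stays in the convex cone spanned by $u_i$ and $u_j$. So $g|_{\partial V}$ winds once around the origin, and $g(c)=0$ for some $c\in\inter V$. The three distances $d(c,A_j)$ are then all equal to $\rho=d(c,\partial V)$. Hence the disk $E=B(c,\rho)$ lies in $V$ and meets all three arcs.

The difference of two disks is connected or empty, as one sees in a conformal model, where both are Euclidean disks. Thus each $B_i$ meets at most one component of $V\setminus E$. We claim that no component meets two of $B_1,B_2,B_3$. Suppose that a component $W$ meets, say, $B_1$ and $B_2$.

If $x_1\in E$, then $E\subsetneq B_1$, because $x_1$ is regular and $B_1\not\subseteq E$. But then $E\setminus\{x_1\}\subseteq\inter B_1\subseteq\inter V$, so $E$ misses $A_1$, which is false. Therefore $x_1\in B_1\setminus E\subseteq W$, and likewise $x_2\in W$. As $V\setminus E$ is open in $V$, it contains a path from $x_1$ to $x_2$. Now take $y\in E\cap A_3$ and $z\in E\cap A_1$. These points separate $x_1$ from $x_2$ on $\partial V$, so the path must meet the segment $[y,z]\subseteq E$. This contradiction proves the claim.

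For $j=1,2$, let $I_j$ consist of $j$ and all indices $i$ such that $B_i$ and $B_j$ meet a common component of $V\setminus E$. By the claim, $I_1$ and $I_2$ are disjoint and do not contain $3$. Together with the set $I_3$ of the remaining indices, they form the required partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
We use induction on $k$. The case $k=1$ is trivial and $k=2$ is Lemma \ref{lem:two}, so let $k\geq3$.

For $j=1,2,3$, increase $r_j$ to $d(p_j,\partial U)$. This leaves $U$ unchanged and can only enlarge $U'$. Choose $x_j\in D_j\cap\partial U$. If two of these points coincide, then by regularity $D_i\subseteq D_j$ for some $i\neq j$. In that case $d(p_i',p_j')\leq d(p_i,p_j)\leq r_j-r_i$, so $D_i'\subseteq D_j'$, and we are done by deleting the $i$th disk from both systems.

Otherwise, Lemma \ref{lem:split}, applied to $V=U$ and $B_i=D_i$, gives a disk $E=B(c,\rho)\subseteq U$ and classes $I_1,I_2,I_3$. Choose $c'$ by Theorem \ref{thm:KV}, and put
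\[
E'=B(c',\rho),\qquad \cH_j=\bigcup_{i\in I_j}\cH(D_i,E),\qquad \cH_j'=\bigcup_{i\in I_j}\cH(D_i',E').
\]
The sets $\cH_1,\cH_2,\cH_3$ are pairwise disjoint. Indeed, if a halfplane $H$ misses $E$ and meets $D_i$ and $D_l$, then $H\cap U$ is a convex subset of $U\setminus E$ meeting both disks, so $i$ and $l$ are in the same class.

Each class has at most $k-2$ elements. Hence the induction hypothesis applies to the system formed by $E$ and the disks $D_i$, $i\in I_j$. In view of \eqref{eq:crofton} and $\per(E)=\per(E')$, it says that $\mu(\cH_j)\geq\mu(\cH_j')$. Using \eqref{eq:crofton} twice more, we get
\begin{align*}
\per(U)&=\per(E)+\mu(\cH_1)+\mu(\cH_2)+\mu(\cH_3)\\
&\geq\per(E')+\mu(\cH_1'\cup\cH_2'\cup\cH_3')=\per(\conv(E'\cup U'))\geq\per(U').\qedhere
\end{align*}
\end{proof}

\section{The area of an intersection of disks}\label{sec:area}

From now on, $U$ and $U'$ denote intersections instead of convex hulls.

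\begin{thm}[B.~Csik\'os, M.~Horv\'ath; for $\mathbb E^2$, K.~Bezdek, R.~Connelly]\label{thm:area}
Let $(p_1',\dots,p_k')$ be a contraction of $(p_1,\dots,p_k)$ in $M\in\{\mathbb H^2,\mathbb E^2\}$. Then, for arbitrary radii, the sets
\[
U=D_1\cap\dots\cap D_k\quad\text{and}\quad U'=D_1'\cap\dots\cap D_k'
\]
satisfy $\area(U)\leq\area(U')$.
\end{thm}

The proof repeats the previous induction, with the sets $E\setminus D_i$ in the role of $\cH(D_i,E)$. The treatment of two disks, and the conformal passage from an intersection to a union, are taken from \cite{CH}. We regard $\mathbb H^2$ as Poincar\'e's disk in $\mathbb E^2$, so that the disks of $M$ are exactly the closed Euclidean disks contained in $M$.

\begin{proof}
The case $k=1$ is trivial. For $k=2$, we may assume that $r_1\geq r_2$, $p_2'=p_2$ and $p_1'\in[p_1,p_2]$. If $x\in U$, then the convex set $B(x,r_1)$ contains $p_1$ and $p_2$, hence also $p_1'$. Thus $U\subseteq U'$.

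Let $k\geq3$, assume the theorem for fewer disks, and suppose that $\area(U)>\area(U')$. Then $U$ has interior points. The centers $p_i$ are distinct, since otherwise one of two concentric disks could be deleted from both systems.

Call $D_j$ \emph{exposed} if some point $x_j\in\partial D_j$ is interior to all the other disks. As distinct circles share at most two points, this is equivalent to $\partial D_j\cap U$ being infinite. We may assume that $D_1,D_2,D_3$ are exposed. To achieve this, take $j=1,2,3$ in turn. First decrease $r_j$ as far as possible subject to $D_j\supseteq U$; this leaves $U$ unchanged and can only shrink $U'$. Then decrease $r_j$ slightly more. The new circle passes through the interior of the previous intersection, so $D_j$ is exposed. If the second change is small enough, the disks treated earlier stay exposed, and the strict inequality between the areas persists.

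Let $\tau$ be an inversion of $\widehat{\mathbb E}=\mathbb E^2\cup\{\infty\}$ with center $o\in\inter U$. The sets $B_i=\tau(\widehat{\mathbb E}\setminus\inter D_i)$ are Euclidean disks having $o$ in their interiors. Their union $V$ is star-shaped about $o$ with a positive continuous radial function, so it is homeomorphic to a closed disk. For $j=1,2,3$, the set $V$ coincides with $B_j$ near $\tau(x_j)$. Every disk in $V$ containing this point is thus internally tangent to $B_j$ there, and the $\tau(x_j)$ are three distinct regular boundary points of $V$.

The Euclidean case of Lemma \ref{lem:split} gives a disk $F\subseteq V$ and classes $I_1,I_2,I_3$ such that $B_i\cap B_l\subseteq F$ whenever $i$ and $l$ are in different classes. Let $E$ be the closure of $\tau(\widehat{\mathbb E}\setminus F)$. Taking complements, inverting, and taking closures, the two inclusions become
\[
U\subseteq E\subseteq D_i\cup D_l\qquad\text{for $i$ and $l$ in different classes.}
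\]
In particular, $E$ is a Euclidean disk contained in $M$, so $E=B(c,\rho)$ is a disk of $M$. Choose $c'$ by Theorem \ref{thm:KV}, and put
\[
E'=B(c',\rho),\qquad C_j=E\setminus\bigcap_{i\in I_j}D_i,\qquad C_j'=E'\setminus\bigcap_{i\in I_j}D_i'.
\]
By the inclusions above, $E$ is the disjoint union of $U$, $C_1$, $C_2$ and $C_3$. The induction hypothesis, applied to $E$ and the disks $D_i$, $i\in I_j$, gives $\area(C_j)\geq\area(C_j')$. Consequently,
\begin{align*}
\area(U)&=\area(E)-\area(C_1)-\area(C_2)-\area(C_3)\\
&\leq\area(E')-\area(C_1'\cup C_2'\cup C_3')=\area(E'\cap U')\leq\area(U'),
\end{align*}
contrary to our supposition.
\end{proof}

\end{document}
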